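\documentclass[11pt,a4paper]{article}
\title{Crepant Resolutions of Quotient Singularities which Flops Cannot Reach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\DeclareMathOperator{\gsl}{SL}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\hilb}{Hilb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmpl}[defn]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prps}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
It is shown that the crepant resolutions of a quotient singularity need
not be connected by flops. For $G=(\ZZ/2)^{n-1}\subset\gsl_n(\CC)$ and
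$n$ large, we construct a crepant resolution of $\CC^n/G$ from which no
sequence of flops leads to a projective model. In particular, none leads
to a moduli space of stable $G$-constellations.

For projective varieties with abelian quotient singularities the same
happens in every dimension from four onwards. This gives smooth complete
minimal models of general type which are not unique and yet admit no
flop. Their only non-trivial crepant contraction is the map to the
canonical model.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Let $G\subset\gsl_n(\CC)$ be a finite group and let $X=\CC^n/G$. A
$G$-constellation is a $G$-equivariant coherent sheaf on $\CC^n$ whose
space of sections is the regular representation. For each stability
parameter $\theta$, King's construction \cite{King} gives a moduli space
$M_\theta$ of such sheaves. When $n=3$ and $G$ is abelian, Craw and Ishii
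\cite{CI} proved that every projective crepant resolution of $X$ is one
of the $M_\theta$. They start from $G$-$\hilb$ and realise one flop after
another by a change of $\theta$.

Logvinenko \cite{Log03} proposed to start instead from an arbitrary
resolution, projective or not, and for abelian $G$ he classified the
natural families of $G$-constellations which it carries. He later used
one such family to prove the derived McKay correspondence for a
non-projective threefold \cite{Log08}. It is natural to ask how far this
larger class of resolutions extends beyond the projective ones. Is every
crepant resolution at least obtained from a projective one by flops?

For abelian $G$ and $n=3$ the answer is yes, because any two
triangulations of a polygon with the same vertices are related by
exchanges of diagonals \cite{Law}. More generally, flops connect minimal
models of threefolds \cite{Kol} and, by Kawamata's theorem \cite{Kaw},
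projective minimal models in any dimension. In the other direction,
Santos \cite{San00}, \cite{San05} found point sets whose triangulations
are not connected by bistellar flips. Those of \cite{San05} give smooth
toric sixfolds, lying over singularities which are not quotient
singularities. Fujino and Sato have recently obtained a four-dimensional
point set of this kind from toric fivefolds \cite{FSb}. They have also
found smooth projective minimal fourfolds which cannot be connected by
smooth elementary flops \cite{FSa}, although Kawamata's theorem connects
them through singular models.

In this paper we show that the answer is no for quotient singularities,
and that Kawamata's theorem fails without projectivity already for smooth
fourfolds. We allow many more moves than flops. By a \emph{model} of a
Gorenstein variety $X$ we mean a normal algebraic space with a proper
birational crepant morphism to $X$. Two models are \emph{linked} if they
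are joined by a chain of morphisms of models, pointing in either
direction, each of which contracts at most one divisor. These morphisms
need not be projective and the intermediate models may be singular. A
flop $Y\to Z\leftarrow Y^+$ is a chain of length two.

We take $G$ to be the group of diagonal matrices in $\gsl_n(\CC)$ with
entries $\pm1$, so that $X$ is the hypersurface $w^2=z_1\cdots z_n$. Along
$z_i=z_j=0$ it has a transversal $A_1$ singularity, over which a crepant
resolution has a divisor ruled by curves $f_{ij}$. Where three coordinates
vanish, our resolutions have a further curve $m_{ijk}$, which locally can
be flopped. In Section \ref{sec-toric} we describe a resolution for $n=4$
on which, as one approaches the origin, one of these curves breaks up as
\begin{equation}\label{eqn-intro}
m_{124}\;\equiv\;m_{123}+m_{134}+m_{234}+f_{23}.
\end{equation}
A morphism which contracts $m_{124}$ therefore contracts the divisor swept
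out by $f_{23}$. We would like every curve $m_{ijk}$ of some finite system
to appear on the left of such a relation within that system. This cannot
happen on a projective resolution, since the degrees would decrease for
ever. In Section \ref{sec-graphs} we show that it does happen on a
non-projective one, and in Section \ref{sec-contractions} we deduce that a
contraction must collapse either the whole system or none of it.

This leads to our main result (Theorem \ref{theorem-main}).

\begin{theorem*}
\begin{enumerate}
\item There is an integer $n_0$ such that, for $n\geq n_0$ and
$G=(\ZZ/2)^{n-1}$ as above, the crepant resolutions of $X=\CC^n/G$ fall
into at least $2^{\lfloor n/n_0\rfloor}$ classes under linking. The
variety $X$ has projective crepant resolutions, and it also has a crepant
resolution which is not linked to any model projective over $X$.
\item For every $d\geq4$ there is a projective variety $X$ of dimension
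$d$, with $K_X$ ample and with Gorenstein abelian quotient singularities
of order at most $8$, which has two crepant resolutions $Y_0$ and $Y$ with
the following properties. The variety $Y_0$ is projective. Every proper
birational morphism from $Y$ to a normal algebraic space which contracts
only $K_Y$-trivial curves is either an isomorphism or the morphism
$Y\to X$. In particular, $Y$ is a smooth complete minimal model which
admits no flop and is not isomorphic to $Y_0$.
\end{enumerate}
\end{theorem*}

Three ideas come from earlier work. Gluing blow-ups made in locally
different orders, so that curves degenerate in a cycle, goes back to
Hironaka \cite[Appendix B]{Har}. Looking for a finite system of flips which
all obstruct one another is the method of Santos. The device by which we
close up the system is due to Hodkinson and Otto \cite{HO}, who introduced
it in finite model theory. It is the term $f_{23}$ in \eqref{eqn-intro}
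which allows us to exclude all small contractions, and not only elementary
flops.

Our value of $n_0$ is explicit but very large. We do not determine the
least dimension in which the first part of the theorem can hold, and we
make no claim about the derived categories of these resolutions. Only two
toric calculations are needed, and they are carried out in Examples
\ref{exmpl-triangle} and \ref{exmpl-tetrahedron}.

\section{Toric Picture}\label{sec-toric}

\subsection{Basics}

We work over $\CC$ and refer to \cite{Ful} for toric geometry. Let $G$ be
as in the introduction. Setting $z_i=x_i^2$ and $w=x_1\cdots x_n$, we have
\[
\CC^n/G=\spec\CC[z_1,\dots,z_n,w]/(w^2-z_1\cdots z_n).
\]
This is the toric variety of the positive octant in the lattice $L$
generated by the standard basis vectors $e_i$ and the midpoints
$e_{ij}=\frac12(e_i+e_j)$. The junior simplex $\Delta$ is the convex hull
of the $e_i$. Its normalised volume is $|G|=2^{n-1}$. Hence a lattice
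triangulation of $\Delta$ is basic, and so defines a crepant resolution,
precisely when it has $2^{n-1}$ maximal simplices. The order of vanishing
of $z_k$ along the divisor of a vertex $v=(v_1,\dots,v_n)$ is $2v_k$.

For a non-empty $J\subseteq\{1,\dots,n\}$ we write $\Delta_J$ for the face
spanned by the $e_i$ with $i\in J$. It is the junior simplex of the
singularity $X_J=\{w^2=\prod_{i\in J}z_i\}$. A simplex in $\Delta_J$ will be
called \emph{interior} if it lies in no proper face of $\Delta_J$. In a
toric resolution of $X_J$, the fibre over the origin is the union of the
orbit closures of the interior simplices.

\begin{defn}
Let $i,j\in J$ be distinct, and suppose that $\Delta_{J\setminus i}$ and
$\Delta_{J\setminus j}$ have basic triangulations which agree on their
intersection. Joining all their simplices to $e_{ij}$ gives a triangulation
of $\Delta_J$, which we say is obtained by \emph{coning from $e_{ij}$}.
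\end{defn}

This triangulation has $2\cdot2^{|J|-2}$ maximal simplices and is therefore
basic. Each edge $\Delta_{\{i,j\}}$ has just one basic triangulation, namely
its subdivision at $e_{ij}$.

\begin{exmpl}\label{exmpl-triangle}
Let $J=\{i,j,k\}$ and let $T(ij|k)$ be obtained by coning from $e_{ij}$. We
call the pair $ij$ its \emph{base}, the pairs $ik$ and $jk$ its \emph{legs}
and $k$ its \emph{apex}. There are three interior edges,
\[
\langle e_{ij},e_{ik}\rangle,\qquad\langle e_{ij},e_k\rangle,\qquad
\langle e_{ij},e_{jk}\rangle,
\]
and we call the second one the \emph{median}. The vertex $e_{ij}$ lies on
all three, while $e_{ik}$ and $e_{jk}$ lie on one each. The fibre over the
origin is a chain of three curves. Flopping the middle one gives
$G$-$\hilb\CC^3$.
\end{exmpl}

\begin{exmpl}\label{exmpl-tetrahedron}
Let $J=\{1,2,3,4\}$. Triangulate the face $134$ by $T(13|4)$ and the face
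$234$ by $T(34|2)$, and cone from $e_{12}$. We call the result $T_4$. Its
four faces carry the triangulations
\begin{equation}\label{eqn-pattern}
T(12|3),\qquad T(12|4),\qquad T(13|4),\qquad T(34|2).
\end{equation}
There is one interior edge, $\langle e_{12},e_{34}\rangle$, and there are
eight interior triangles. So the fibre over the origin is the union of a
toric surface $F$ and eight toric curves $C_1,\dots,C_8$, six of which lie
on $F$. In the table below we list next to each of the first seven
triangles an edge, interior to a face, which lies in that triangle and in
no other interior triangle.
\[
\begin{array}{c|l|l|c}
\text{curve}&\text{triangle}&\text{edge}&\text{face}\\ \hline
C_1&\langle e_{12},e_{13},e_{14}\rangle&\langle e_{13},e_{14}\rangle&134\\
C_2&\langle e_{12},e_{13},e_{4}\rangle&\langle e_{13},e_{4}\rangle\ \text{(median)}&134\\
C_3&\langle e_{12},e_{34},e_{13}\rangle&\langle e_{13},e_{34}\rangle&134\\
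C_4&\langle e_{12},e_{34},e_{3}\rangle&\langle e_{12},e_{3}\rangle\ \text{(median)}&123\\
C_5&\langle e_{12},e_{34},e_{23}\rangle&\langle e_{34},e_{23}\rangle&234\\
C_6&\langle e_{12},e_{34},e_{2}\rangle&\langle e_{34},e_{2}\rangle\ \text{(median)}&234\\
C_7&\langle e_{12},e_{34},e_{24}\rangle&\langle e_{34},e_{24}\rangle&234\\
C_8&\langle e_{12},e_{34},e_{4}\rangle&&
\end{array}
\]
The median $\langle e_{12},e_4\rangle$ of the face $124$ lies in two interior
triangles, those of $C_2$ and $C_8$.

The link of $\langle e_{12},e_{34}\rangle$ is the cycle
$e_{13},e_3,e_{23},e_2,e_{24},e_4$. The linear function $v_1-v_2-v_3+v_4$ is
integral on $L$, vanishes at $e_{12}$ and $e_{34}$, and takes the values
$0,-1,-1,-1,0,1$ along this cycle. It therefore defines a ruling
$F\to\PP^1$, with sections $C_3$ and $C_7$, whose two toric fibres are
\begin{equation}\label{eqn-ruling}
C_8\qquad\text{and}\qquad C_4+C_5+C_6.
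\end{equation}
\end{exmpl}

\subsection{Double Covers}\label{sec-covers}

We shall treat the local and the global case together. Let $B$ be a smooth
variety and let $D_1+\dots+D_n$ be a simple normal crossing divisor on it,
with $\mathcal{O}(\sum D_i)\simeq\mathcal{L}^{2}$ for some line bundle
$\mathcal{L}$. Let $X\to B$ be the associated double cover. It is normal
and Gorenstein, and $K_X$ is the pullback of $K_B+\mathcal{L}$. Taking
$B=\CC^n$ with its coordinate hyperplanes we recover $\CC^n/G$.

Write $D_J=\bigcap_{i\in J}D_i$, and $D_J^\circ$ for the set of its points
which lie on no further $D_i$. As the cover is branched along these sets,
we regard them also as subsets of $X$. Near a point of $D_J^\circ$ we can
choose equations $z_i$ of the $D_i$ so that $X$ is given by
$w^2=\prod_{i\in J}z_i$. They define a smooth morphism from a Zariski open
subset of $X$ to $X_J$.

Let $T$ be a basic triangulation of $\Delta$. Its restriction to $\Delta_J$
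defines a crepant resolution of $X_J$, which we pull back along this
morphism. Another choice of coordinates multiplies $w$ and the $z_i$ by
units. It thus multiplies all Laurent monomials in them by units, and
leaves the affine charts of the pullback unchanged. On the locus where some
$z_k$ is invertible, only the restriction of $T$ to $\Delta_{J\setminus k}$
matters. So the pullbacks glue to a smooth variety with a proper crepant
morphism
\[
\pi\colon Y_T\to X.
\]
If $T$ has a strictly convex support function, then the corresponding
divisor is $\pi$-ample and $Y_T$ is projective over $X$. Projective
resolutions of such covers are constructed in \cite{CH}.

Let $\rho$ be a simplex of $T$ interior to $\Delta_J$. Its orbit closures
glue to a smooth closed subscheme $S_\rho\subset Y_T$ which maps onto $D_J$,
and which is irreducible if $D_J$ is. For $J'\supseteq J$, the fibre of
$S_\rho$ over a point of $D_{J'}^\circ$ is the union of the compact toric
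varieties given by the simplices which contain $\rho$ and are interior to
$\Delta_{J'}$. We write $E_{ij}$ for the divisor $S_{e_{ij}}$.

\section{Marked Graphs}\label{sec-graphs}

\subsection{From Graphs to Triangulations}

We want a triangulation of $\Delta$ which restricts to $T_4$ on many faces.
We shall record these faces as the cliques of a graph. Cliques with three
and four vertices will be called \emph{triangles} and \emph{tetrahedra}.

\begin{defn}
A \emph{marked graph} is a finite graph $\Gamma$ with no clique of five
vertices, together with a choice of an apex in each triangle, such that the
vertices of each tetrahedron can be numbered so that its triangles are
\begin{equation}\label{eqn-good}
(12|3),\qquad(12|4),\qquad(13|4),\qquad(34|2).
\end{equation}
Here $(ij|k)$ denotes a triangle with apex $k$, base $ij$ and legs $ik$,
$jk$.
\end{defn}

\begin{prps}\label{prps-extension}
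Let $\Gamma$ be a marked graph on the vertices $1,\dots,n$. Then $\Delta$
has a basic triangulation which restricts to $T(ij|k)$ on each triangle
$(ij|k)$ of $\Gamma$ and to a copy of $T_4$ on each tetrahedron of $\Gamma$.
It can be chosen so that its restriction to $\Delta_J$ has a strictly convex
support function whenever $J$ contains no edge of $\Gamma$.
\end{prps}

\begin{proof}
Fix a total order on the pairs which are not edges of $\Gamma$. We define
basic triangulations $T_J$ of $\Delta_J$, compatible with restriction to
faces, by induction on $|J|$. If $J$ is a clique we take the prescribed
triangulation, or the unique one if $|J|\leq2$. These are compatible by
\eqref{eqn-pattern} and \eqref{eqn-good}.

Otherwise let $ij$ be the first non-edge contained in $J$. The
triangulations $T_{J\setminus i}$ and $T_{J\setminus j}$ agree on their
common face, and we let $T_J$ be obtained from them by coning from $e_{ij}$.
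For any other $k\in J$ the pair $ij$ is still the first non-edge in
$J\setminus k$, so $T_J$ restricts to $T_{J\setminus k}$ as required.

If $J$ contains no edge, then $T_J$ is the result of star subdividing
$\Delta_J$ at all the $e_{ij}$ in the chosen order. Star subdivisions give
projective morphisms, and the last claim follows.
\end{proof}

We shall say that such a triangulation is \emph{adapted} to $\Gamma$. The
graph with no edges shows that every double cover $X$ as in Section
\ref{sec-covers} has a crepant resolution which is projective over it.

\subsection{Rigid Graphs}

For two edges of a marked graph, write $a\to b$ if $a$ is the base and $b$
is a leg of some triangle.

\begin{defn}\label{defn-rigid}
A marked graph is \emph{rigid} if it has at least one triangle and:
\begin{enumerate}
\item[(R1)] each triangle is the face $(12|4)$ of some tetrahedron numbered
as in \eqref{eqn-good};
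\item[(R2)] for any two edges $a$, $b$ there is a chain $a\to\dots\to b$.
\end{enumerate}
\end{defn}

\begin{prps}[Existence]\label{prps-existence}
There is a rigid marked graph with an even number $n_0\leq108\cdot3^{27^3}$
of vertices.
\end{prps}

\begin{proof}
We first build a set on which triples can be extended in every possible way,
and then pass to a cover in which the unwanted quadruples do not occur. The
second step is the construction of \cite{HO}.

Take a set of four colours. For each colour $c$ fix a bijection between
$\ZZ/3$ and the other three colours. An \emph{element of colour $c$} is a
vector with entries in $\ZZ/3$ indexed by the other three colours. Let $V$
be the set of all $108$ elements. Given three elements of different colours,
let $c$ be the missing colour and add up their $c$-entries. The sum names
one of their colours, and we declare the element of that colour to be the
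apex of the triple.

If we adjoin to this triple an element $v$ of colour $c$, we get three new
triples. They miss three different colours, so their apexes are governed by
three different entries of $v$. Hence:
\begin{itemize}
\item[(a)] we can choose $v$ so that the three new triples have any
prescribed apexes.
\end{itemize}
Call a set of four elements of different colours \emph{good} if it can be
numbered as in \eqref{eqn-good}, and \emph{bad} otherwise.

The vertices of $\Gamma$ are the pairs $(v,\phi)$, where $v\in V$ and $\phi$
is a function from the bad sets containing $v$ to $\{1,2,3\}$. We say that
this vertex lies over $v$ and give it the colour of $v$. Two vertices
$(v,\phi)$ and $(v',\phi')$ are adjacent if their colours differ and
$\phi(\beta)\neq\phi'(\beta)$ for every bad set $\beta$ containing both $v$
and $v'$. An element lies in at most $27^3$ bad sets, which gives the bound
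on $n_0$. The number $n_0$ is a sum of $108$ powers of $3$, so it is even.

The vertices of a clique have different colours, so there are at most four
of them. Give each triangle the apex of the triple below it. A tetrahedron
cannot lie over a bad set $\beta$, for its vertices would assign four
different values to $\beta$. So $\Gamma$ is a marked graph. It has the
following property:
\begin{itemize}
\item[(b)] Let $S$ be a set of at most three vertices and let $v\in V$ have a
colour which does not occur in $S$. If $|S|=3$, assume that $v$ and the
elements below $S$ form a good set. Then some vertex over $v$ is adjacent to
all the vertices of $S$.
\end{itemize}
Indeed, if $\beta$ is a bad set containing $v$, then at most two vertices of
$S$ lie over elements of $\beta$. So a value remains available for
$\phi(\beta)$.

By (b) the graph has triangles, and any two vertices have a common
neighbour. Property (R1) follows at once from (a) and (b). As $\Gamma$ is
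connected, it suffices to prove (R2) for two edges with a common vertex $i$.

Suppose first that the edges are $ij$ and $ik$, where $j$ and $k$ have
different colours and the triple below $\{i,j,k\}$ has its apex below $i$.
The vertices $j$ and $k$ need not be adjacent. Number $j,k,i$ as $1,2,3$, so
that this triple is $(12|3)$. By (a) and (b) there is a vertex $m$ adjacent
to all three which, numbered as $4$, completes the pattern \eqref{eqn-good}
in $V$. Then $(ji|m)$ and $(im|k)$ are triangles of $\Gamma$, and therefore
$ij\to im\to ik$.

Now let $ij$ and $ij'$ be any edges with $j$ and $j'$ of different colours.
By (a) and (b) there is a neighbour $k$ of $i$, of the fourth colour, such
that the triples below $\{i,j,k\}$ and $\{i,j',k\}$ both have their apex below
$i$. The previous paragraph gives chains from $ij$ to $ik$ and from $ik$ to
$ij'$. Finally, if $j$ and $j'$ have the same colour, we pass through an edge
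joining $i$ to a vertex of some third colour.
\end{proof}

\section{Contractions}\label{sec-contractions}

\subsection{Families of Curves}\label{sec-families}

Let $\Gamma$ be a rigid marked graph on the vertices $1,\dots,n$ and let
$X\to B$ be a double cover as in Section \ref{sec-covers}.

\begin{defn}
We say that $X$ is \emph{of type $\Gamma$} if $D_J$ is non-empty exactly when
$J$ is a clique of $\Gamma$, and is irreducible when $J$ is an edge or a
triangle.
\end{defn}

\begin{exmpl}\label{exmpl-open}
Remove from $\CC^n/G$ all the $D_{\{i,j\}}$ for which $ij$ is not an edge of
$\Gamma$. The open subset which remains is of type $\Gamma$.
\end{exmpl}

Until the end of Section \ref{sec-rigidity} we assume that $X$ is of type
$\Gamma$, and we let $\pi\colon Y\to X$ be the crepant resolution given by a
triangulation adapted to $\Gamma$. A non-trivial fibre of $\pi$ is then either
$\PP^1$ or one of the fibres described in Examples \ref{exmpl-triangle} and
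\ref{exmpl-tetrahedron}. We shall use three kinds of families of curves in $Y$.

\begin{enumerate}
\item[(F1)] For an edge $ij$ of $\Gamma$, the morphism $E_{ij}\to D_{\{i,j\}}$,
restricted to the complement of the $D_J$ with $|J|=4$.
\item[(F2)] For a triangle $J$ of $\Gamma$ and an edge $\rho$ interior to
$\Delta_J$, the morphism $S_\rho\to D_J$.
\item[(F3)] For a tetrahedron $J$ of $\Gamma$ and a point of $D_J$, the ruling
$F\to\PP^1$ of the surface lying over this point.
\end{enumerate}
Each is a proper surjective morphism of smooth irreducible varieties, all of
whose fibres have dimension one. In particular each is flat.

The description of $S_\rho$ in Section \ref{sec-covers} and the two examples
show how these families overlap. Over a point of $D_J^\circ$, where $J$ is a
triangle $(ij|k)$:
\begin{itemize}
\item[(O1)] the curve of $\langle e_{ij},e_{ik}\rangle$ is a whole fibre of
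$E_{ik}$, the curve of $\langle e_{ij},e_{jk}\rangle$ is a whole fibre of
$E_{jk}$, and the fibre of $E_{ij}$ consists of all three curves.
\end{itemize}
Over a point of $D_J$, where $J$ is a tetrahedron numbered as in
\eqref{eqn-good}:
\begin{itemize}
\item[(O2)] each of $C_1,\dots,C_7$ is a whole fibre of the family (F2) of the
edge listed next to it;
\item[(O3)] the family (F2) of the median of $(12|4)$ has the fibre $C_2+C_8$.
\end{itemize}
Each of these fibres is cut out by a function $z_k$, whose order along the
divisor of a vertex $v$ is $2v_k$. So all their components have multiplicity
one, except for the curve of the median in the fibre of $E_{ij}$, which has
multiplicity two.

The targets of our contractions need not be projective, so contracted curves
cannot be detected by an ample divisor. We use instead the following standard
form of the rigidity lemma.

\begin{lemma}\label{lemma-rigidity}
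Let $p\colon S\to C$ be a proper surjective morphism of irreducible varieties,
all of whose fibres have dimension one. Let $g\colon S\to Z$ be a morphism to a
separated algebraic space of finite type. If $g$ contracts every component of
one fibre of $p$, then it contracts every component of every fibre.
\end{lemma}

\begin{proof}
The image $S'$ of $S$ in $Z\times C$ is irreducible, maps onto $C$ and has a
finite fibre over some point of $C$. So $\dim S'=\dim C=\dim S-1$, and every
fibre of $S\to S'$ has positive dimension at each of its points. Take a
component of a fibre of $p$, and a point on it which lies on no other
component. The fibre of $S\to S'$ through this point lies in the fibre of $p$,
and hence it contains the component.
\end{proof}

When this happens we shall say that $g$ \emph{collapses} the family.

\subsection{Rigidity}\label{sec-rigidity}

\begin{prps}[Contractions]\label{prps-contractions}
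Let $g\colon Y\to Z$ be a morphism of models of $X$. Then either $g$ or
$Z\to X$ is an isomorphism.
\end{prps}

\begin{proof}
Suppose that $g$ is not an isomorphism. By Zariski's main theorem it contracts
an irreducible curve $C$, which lies in a fibre of $\pi$. We may assume that
$C$ is a toric curve of this fibre. For otherwise $C$ meets the open orbit of a
surface $F$, where it is given by a Laurent polynomial. Choose a one-parameter
subgroup $\lambda$ for which the initial form of this polynomial is a monomial.
The closure in $F\times\PP^1$ of the family of translates $\lambda(t)C$ has $C$
as one fibre and a union of toric curves as another. By Lemma
\ref{lemma-rigidity} these toric curves are contracted too.

Next we observe that $g$ collapses some family of the kind (F1) or (F2).
Indeed, every toric curve other than a $C_8$ is a whole fibre of such a family.
And if $C_8$ is contracted, then by \eqref{eqn-ruling} so is $C_4$.

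We claim that $g$ collapses some family of the kind (F1). Suppose it collapses
the family (F2) of an edge $\rho$. If $\rho$ is not a median, the claim follows
from (O1). If $\rho$ is a median, then by (R1) its triangle is the face $(12|4)$
of a tetrahedron $J$. Consider the fibre of $\pi$ over any point of $D_J$. By
(O3) the curve $C_8$ is contracted, and hence by \eqref{eqn-ruling} so is
$C_5$. By (O2) the family of $\langle e_{34},e_{23}\rangle$ is collapsed, and
then by (O1) so is the family $E_{23}$. This proves the claim.

If $(ij|k)$ is a triangle and $E_{ij}$ is collapsed, then by (O1) so are
$E_{ik}$ and $E_{jk}$. It follows from (R2) that all the families (F1) are
collapsed. Applying (O1) to the base of each triangle, we see that all the
families (F2) are collapsed as well. Thus in the fibre over any point of a
tetrahedron's stratum the curves $C_1,\dots,C_7$ are contracted. These include
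a fibre and a section of the ruling of $F$, so $F$ is mapped to a point.

Therefore $g$ maps each fibre of $\pi$ to a finite set. So $Z\to X$ is finite
and birational, and as $X$ is normal it is an isomorphism.
\end{proof}

\begin{prps}[Nef divisors]\label{prps-nef}
Let $\mathcal{N}$ be a line bundle on $Y$ which has non-negative degree on every
curve contracted by $\pi$. Then it has degree zero on all these curves. In
particular, $Y$ is not projective over $X$.
\end{prps}

\begin{proof}
Write $f_{ij}$ for the degree of $\mathcal{N}$ on the fibres of the family
$E_{ij}$, and $m_{ijk}$ for its degree on the fibres of the family of the median
of a triangle $\{i,j,k\}$. For a triangle $(ij|k)$ we have by (O1)
\begin{equation}\label{eqn-degree-triangle}
f_{ij}=f_{ik}+f_{jk}+2m_{ijk}.
\end{equation}
In a tetrahedron, (O3) and \eqref{eqn-ruling} show that $m_{124}$ is the degree
of $\mathcal{N}$ on $C_2+C_4+C_5+C_6$. By (O2) and (O1) this gives
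\begin{equation}\label{eqn-degree-tetrahedron}
m_{124}=m_{134}+m_{123}+f_{23}+m_{234}.
\end{equation}
Let $m$ be the least of the numbers $m_{ijk}$, and apply (R1) to a triangle where
it is attained. Then \eqref{eqn-degree-tetrahedron} gives $m\geq3m+f_{23}$, so
$f_{23}=0$. By \eqref{eqn-degree-triangle} and (R2) all the $f_{ij}$ vanish, and
hence so do all the $m_{ijk}$. By (O1), (O2) and \eqref{eqn-ruling} the degree of
$\mathcal{N}$ is zero on every toric curve in a fibre. This suffices, as the
toric curves generate the Picard group of $F$.
\end{proof}

\subsection{Links and $G$-Constellations}

We now allow $X$ to be larger than a variety of type $\Gamma$.

\begin{cor}\label{cor-links}
Let $Y\to X$ be a crepant resolution. Suppose that an open subset $U\subseteq X$
is of type $\Gamma$, for a rigid marked graph $\Gamma$, and that over $U$ the
resolution is given by an adapted triangulation. Then every model linked to $Y$
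coincides with $Y$ over $U$. In particular, no such model is projective over $X$.
\end{cor}

\begin{proof}
Suppose that a model $Z$ coincides with $Y$ over $U$. Let $Z\to Z'$ be a morphism
of models which contracts at most one divisor. Over $U$ it cannot be the morphism
to $X$, which contracts one divisor for each edge of $\Gamma$. So by Proposition
\ref{prps-contractions} it is an isomorphism over $U$.

Now let $Z'\to Z$ be any morphism of models. Over $U$ its target is smooth, so
its exceptional locus there has pure codimension one, and each component of this
locus has positive discrepancy. As the morphism is crepant, the locus is empty.
The first claim follows by induction along the chain, and the second from
Proposition \ref{prps-nef}.
\end{proof}

Recall from \cite{King} that the $\theta$-semistable $G$-constellations, up to
$S$-equivalence, have a quasi-projective coarse moduli space $M_\theta$. The next
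statement applies in particular to the deformations of the generic orbit
classified in \cite{Log03}. It shows that stability distinguishes nothing in the
fibres over $U$, whichever model in the class of $Y$ we use.

\begin{cor}
In the situation of Corollary \ref{cor-links}, let $X=\CC^n/G$ and let $Z$ be
linked to $Y$. If $\mathcal{F}$ is a family of $\theta$-semistable
$G$-constellations on $Z$, for any $\theta$, then the members of $\mathcal{F}$
lying over a given point of $U$ are all $S$-equivalent.
\end{cor}

\begin{proof}
Over $U$ the family defines a morphism from $Y$ to $M_\theta$. By Proposition
\ref{prps-nef} the pullback of an ample line bundle has degree zero on all curves
in the fibres over $U$. These fibres are connected, so each is mapped to a point.
\end{proof}

\subsection{Summary}

It remains to produce the varieties to which these results apply.

\begin{theorem}\label{theorem-main}
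\begin{enumerate}
\item There is an integer $n_0$ such that, for $n\geq n_0$ and
$G=(\ZZ/2)^{n-1}$ as above, the crepant resolutions of $X=\CC^n/G$ fall
into at least $2^{\lfloor n/n_0\rfloor}$ classes under linking. The
variety $X$ has projective crepant resolutions, and it also has a crepant
resolution which is not linked to any model projective over $X$.
\item For every $d\geq4$ there is a projective variety $X$ of dimension
$d$, with $K_X$ ample and with Gorenstein abelian quotient singularities
of order at most $8$, which has two crepant resolutions $Y_0$ and $Y$ with
the following properties. The variety $Y_0$ is projective. Every proper
birational morphism from $Y$ to a normal algebraic space which contracts
only $K_Y$-trivial curves is either an isomorphism or the morphism
$Y\to X$. In particular, $Y$ is a smooth complete minimal model which
admits no flop and is not isomorphic to $Y_0$.
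\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Gamma$ and $n_0$ be as in Proposition \ref{prps-existence}.

For the first part, choose $r=\lfloor n/n_0\rfloor$ disjoint blocks of size $n_0$
in $\{1,\dots,n\}$ and identify each with the vertex set of $\Gamma$. For a block
$b$, let $U_b\subset X$ be obtained by removing the $D_k$ with $k\notin b$ and the
$D_{\{i,j\}}$ with $ij$ a non-edge of $\Gamma$ in $b$. As in Example
\ref{exmpl-open}, it is of type $\Gamma$.

Given a set $S$ of blocks, place a copy of $\Gamma$ on each block in $S$ and leave
all the other vertices isolated. Proposition \ref{prps-extension} turns this
marked graph into a crepant resolution $Y_S$ of $X$. The resolution
$Y_\emptyset$ is projective over $X$, and more generally $Y_S$ is projective over
$U_b$ whenever $b\notin S$. If $b\in S$, then by Corollary \ref{cor-links} and
Proposition \ref{prps-nef} no model linked to $Y_S$ is projective over $U_b$.
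Hence no two of the $2^r$ resolutions $Y_S$ are linked, and for $S\neq\emptyset$
no model linked to $Y_S$ is projective over $X$.

For the second part, take $n_0$ general hyperplanes in $\PP^d$, indexed by the
vertices of $\Gamma$. For each non-edge $ij$ in turn, blow up the intersection of
the proper transforms of the $i$-th and $j$-th hyperplanes. Let $B_1$ be the
resulting smooth projective variety. The proper transforms still have simple
normal crossings. Those indexed by a set $J$ have empty intersection unless $J$
is a clique. If $J$ is a clique, their intersection is the proper transform of a
linear subspace, and so it is non-empty and irreducible. Their sum is twice a
class $\mathcal{L}_1$ in the Picard group, because $n_0$ is even and each centre
lies on exactly two of them.

Choose a very ample $A$ on $B_1$ such that $K_{B_1}+\mathcal{L}_1+A$ is ample. Let
$B\to B_1$ be the double cover branched along a general member of $|2A|$, and let
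$D_i$ and $\mathcal{L}$ be the pullbacks of the proper transforms and of
$\mathcal{L}_1$. By Bertini's theorem $B$ is smooth and $\sum D_i$ has simple
normal crossings. Each $D_J$ of positive dimension is a double cover of a smooth
irreducible variety branched along a non-empty smooth divisor, so it is
irreducible. As $d\geq4$, this applies to all edges and triangles.

Hence the double cover $X\to B$ branched along $\sum D_i$ is of type $\Gamma$. Its
singularities are, up to a smooth factor, those of the $X_J$ with $|J|\leq4$. Its
canonical class is the pullback of $K_{B_1}+\mathcal{L}_1+A$ under a finite
morphism, so it is ample. Let $Y_0$ and $Y$ be the resolutions which Proposition
\ref{prps-extension} gives for the graph with no edges and for $\Gamma$
respectively. Then $Y_0$ is projective, and by Proposition \ref{prps-nef} $Y$ is
not.

As $K_X$ is ample, the $K_Y$-trivial curves are exactly those contracted by
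$Y\to X$. So if $Y\to Z$ is proper and birational, with $Z$ normal, and contracts
only such curves, then $Y\to X$ is constant on its fibres and factors through $Z$.
Thus $Z$ is a model of $X$, and Proposition \ref{prps-contractions} shows that
$Z=Y$ or $Z=X$. Since $Y\to X$ contracts divisors, $Y$ has no small $K_Y$-trivial
contraction, and therefore no flop.
\end{proof}

\end{document}
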